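\documentclass{amsart}
\usepackage{amssymb,a4wide}

\newcommand{\R}{\mathbb R}
\newcommand{\Lie}{\mathsf L}
\newcommand{\tg}{\hat g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\q}{\mathfrak q}
\newcommand{\tri}[1]{\langle #1\rangle}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\iso}{\operatorname{iso}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\Hess}{\operatorname{Hess}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title[Dimensions of isometry and projective algebras]{Dimensions of the isometry and projective algebras of Riemannian and Lorentzian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
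For every $n\ge 3$ we find all possible dimensions of the algebra of Killing vector fields of a simply connected real-analytic $n$-dimensional Lorentzian manifold. We also find all possible dimensions of the algebra of projective vector fields, in both Riemannian and Lorentzian signature. This solves the gap problem of Fubini and Egorov for these algebras and signatures. The main tool is that the isotropy algebra of a metric is the annihilator of a family of polynomials in only two vector variables.
\end{abstract}
\maketitle

\section{Introduction.}
\subsection{Main definitions and results.}

Let $(M^n,g)$, $n\ge3$, be a connected simply connected Riemannian or Lorentzian manifold. All objects in the paper are real-analytic. We denote by
$$\iso(g)\subset\hom(g)\subset\aff(g)\subset\proj(g)$$
the Lie algebras of Killing, homothety, affine and projective vector fields. Their local flows preserve, respectively, the metric, the metric up to a constant factor, the Levi-Civita connection, and the unparametrized geodesics. The vector fields need not be complete.

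The dimension of $\iso(g)$ is at most $n(n+1)/2$, and Fubini \cite{Fu} discovered that some smaller values never occur. The \emph{gap problem} asks which values do occur. To state the answer, put
$$\tri k=\frac{k(k+1)}2,\qquad [l]=\frac{l(l+3)}2=\tri l+l=\tri{l+1}-1,$$
and consider the sets
\begin{align*}
\cN_m&=\Big\{\sum [l_i]\ :\ \sum l_i\le m\Big\},\\
\cR_m&=\Big\{\sum\tri{k_i}+8\alpha+35\beta\ :\ \sum k_i+4\alpha+10\beta\le m\Big\}.
\end{align*}
Here $k_i,l_i\ge1$ and $\alpha,\beta\ge0$ are integers, and empty sums are allowed. Sums of sets are taken elementwise.

\begin{thm}\label{th:iso}
If $g$ is Lorentzian, then $\dim\iso(g)$ equals $\tri n$ or belongs to
$$\cL_n:=\{0\}\cup\big(\cN_{n-2}+\{1,2\}\big).$$
If $g$ is Riemannian, then $\dim\iso(g)$ belongs to $\cR_n$.
\end{thm}

Thus, apart from the two extreme values, the Lorentzian list consists of the numbers
$$\varepsilon+\sum_i\frac{l_i(l_i+3)}2,\qquad \varepsilon\in\{1,2\},\quad \sum_i l_i\le n-2.$$
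The numbers $8$ and $35$ in the Riemannian list come from $\mathbb CP^2$ and $\mathbb CP^5$.

\subsection{The dimension of the projective algebra.}

Fedorova and Matveev \cite{FM} found the possible degrees of mobility of Lorentzian metrics. From these they deduced the possible values of $\dim\proj(g)-\dim\iso(g)$ for metrics of degree of mobility at least three that admit a nonaffine geodesic equivalence. They regarded a list of the values of $\dim\iso(g)$ in all dimensions as practically out of reach \cite[\S1.2]{FM}. Combining their results with the method behind Theorem~\ref{th:iso}, we obtain the list for $\dim\proj(g)$ itself. For $j\ge2$ put
$$\cG_j=\big(\cN_{j-1}+\{1,2\}\big)\cup\cN_{j-2}.$$

\begin{thm}\label{th:proj}
The number $\dim\proj(g)$ equals $0$ or $n^2+2n$, or has the form
$$k^2+d\qquad\text{or}\qquad k^2+k+d,\qquad 1\le k\le n-2,$$
where $d\in\cR_{n-k}$ if $g$ is Riemannian, and $d\in\cG_{n-k}$ if $g$ is Lorentzian.
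\end{thm}

\begin{thm}\label{th:real}
For every $n\ge3$ and each of the two signatures, every number listed in Theorem~\ref{th:iso} occurs as $\dim\iso(g)$, and every number listed in Theorem~\ref{th:proj} occurs as $\dim\proj(g)$.
\end{thm}

The table shows the lists in low dimensions. The values $\tri n$ and $n^2+2n$, which correspond to constant curvature, are omitted.

\begin{center}\footnotesize
\begin{tabular}{c|l|l|l|l}
$n$&$\iso$, Riemannian&$\iso$, Lorentzian&$\proj$, Riemannian&$\proj$, Lorentzian\\ \hline
3&0--4&0--4&0--5&0--6\\
4&0--8&0--7&0--9&0--10\\
5&0--11&0--11&0--15&0--16\\
6&0--13, 15, 16&0--13, 15, 16&0--23&0--24\\
7&0--18, 21, 22&0--18, 21, 22&0--28, 30--33&0--34\\
8&0--24, 28, 29&0--24, 28, 29&0--34, 36--39, 42--45&0--40, 42--46\\
9&0--25, 27--31, 36, 37&0--31, 36, 37&0--40, 42--46, 48--52, 56--59&0--53, 56--60\\
10&0--32, 34--39, 45, 46&0--34, 36--39, 45, 46&0--53, 55--60, 62, 64--67, 72--75&0--68, 72--76
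\end{tabular}
\end{center}

Analyticity and simple connectedness guarantee that local Killing, affine and projective fields extend to all of $M$, cf.\ \cite{No}. The theorems are therefore also statements about germs of metrics, which is the classical setting of the problem. The assumption on the signature is essential: in other signatures $\dim\proj(g)$ can equal $n^2-3n+8$ \cite{KrM}, and this number is not in our lists.

\subsection{Overview of known results.}

For Riemannian isometries the first gaps were found by Fubini, Wang, Egorov, Yano and Wakakuwa; see \cite[Chapter II]{Ko}. Mann \cite{M1,M2} found the recursive pattern of gaps for compact transformation groups and studied its analogue for isometry groups. We therefore do not regard the Riemannian half of Theorem~\ref{th:iso} as essentially new. We include it because its proof is needed for Theorem~\ref{th:proj}.

For Lorentzian isometries the lists in dimensions three and four are classical, see \cite{ES}. In arbitrary dimension the three largest values were studied by Patrangenaru \cite{Pa}. For projective fields, Kruglikov and Matveev \cite{KrM} proved that the largest value below $n^2+2n$ is $n^2-3n+5$ in Riemannian and $n^2-3n+6$ in Lorentzian signature. In Theorem~\ref{th:proj} these are the values $k^2+k+d$ with $k=n-2$ and $d=3,4$. The first gap for general parabolic geometries is the subject of \cite{KT}. To our knowledge, the complete lists for Lorentzian isometries and for projective fields are new.

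\subsection{Relation to isotropy algebras and difficulties of the Lorentzian signature.}

We do not classify homogeneous spaces. The dimension of a symmetry algebra is the dimension of a generic orbit plus the dimension of an isotropy algebra, and we estimate this sum by linear algebra. In Lorentzian signature the isotropy need not be reductive, and arbitrary subalgebras of $so(1,n-1)$ give too many numbers. For example, $u(2)\ltimes\R^4\subset so(1,5)$ would give $14$ for $n=6$. Such algebras are excluded in Section~\ref{sec:alg} by the fact that a metric, written in normal coordinates, is a function of two vectors.

For projective fields we use \cite{FM} to pass to affine fields of $M$ or of a cone over $M$. We factor out the fields tangent to the parallel directions, and show that the isotropy algebra of the quotient differs from an isometric one by at most one scaling.

\section{Isotropy algebras and their dimensions.}\label{sec:alg}

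We identify vectors with covectors and $so(V)$ with $\Lambda^2V$. In the proofs it is convenient to use the sets
$$\cS_m=\Big\{\sum\tri{k_i}:\sum k_i\le m\Big\},\qquad
\cN'_m=\Big\{t+\sum[l_i]: t\ge0,\ t+\sum l_i\le m\Big\}.$$
They satisfy $\cN'_m+\cN'_{m'}\subset\cN'_{m+m'}$ and $1+\cN'_{m-1}\subset\cN'_m$. Since $[1]=2$, the sets $\cL_n$ and $\cG_j$ do not change if $\cN$ is replaced by $\cN'$ in their definitions. The identities $\tri k=[k-1]+1$ and $\tri k+k=[k]$ give
\begin{equation}\label{SN}
\cS_m\setminus\{0\}\subset 1+\cN'_{m-1},\qquad m+\cS_m\subset\cN'_m .
\end{equation}

\subsection{Isotropy algebras are determined by pairs of vectors.}

Let $(N,\tg)$ be a simply connected pseudo-Riemannian manifold with curvature $R$, and let $x\in N$. On $T=T_xN$ consider the polynomials
$$f_m(a,b)=(\nabla^m_{a,\dots,a}R)(a,b,a,b),\qquad m\ge0.$$
They are the Taylor coefficients of the Jacobi operator along the geodesic $\exp(ta)$, written in a parallel frame. Hence they determine the Jacobi fields, and therefore the metric in normal coordinates. This gives the following form of Cartan's theorem.

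\begin{lem}\label{cartan}
A linear map of $T$ that multiplies $\tg$ by $c>0$ is the differential of a local homothety fixing $x$ if and only if it multiplies every $f_m$ by $c$. In particular, the isotropy algebra of $\iso(\tg)$ at $x$ is the annihilator of all $f_m$ in $so(T)$.
\end{lem}

We call a subalgebra $\h\subset so(V)$ \emph{$2$-closed} if it is the annihilator of a family of polynomials on $V\times V$. If $F\subset V$ is nondegenerate, then $\h\cap so(F)$ is again $2$-closed: treat the components in $F^\perp$ as parameters.

\begin{lem}\label{closed}
Let $V$ be Euclidean or Lorentzian and let $\h\subset so(V)$ be $2$-closed. Let $Y_0\subset V$ be positive definite.
\begin{enumerate}
\item If $\dim Y_0=6$ and $\h$ contains $su(3)\subset so(Y_0)$, then $\h$ contains $u(3)$.
\item If $\dim Y_0=4$ and $\h$ contains the standard $su(2)\subset so(Y_0)$ and $p\wedge Y_0$, where $p\perp Y_0$ is a nonzero null vector, then $\h$ contains $so(Y_0)$.
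\item Suppose that $\h$ preserves a null line $\R p$. Then there is a null vector $q\not\perp p$ with the following property. For $Y=\{p,q\}^\perp$ and $\kk=\h\cap so(Y)$, either $\h=\kk\oplus\R\,p\wedge q$, or $\h=\kk\oplus p\wedge Y'$ with a $\kk$-invariant subspace $Y'\subset Y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The groups $SU(3)$ and $U(3)$ have the same orbits on pairs of vectors of $\mathbb C^3$.

(2) If $a\not\perp p$, a unique element of $\exp(p\wedge Y_0)$ removes the $Y_0$-component of $a$. Once this is done, the $Y_0$-component of $b$ can be rotated, and $SU(2)$ is transitive on the spheres of $Y_0$. So $SU(2)\ltimes Y_0$ and $SO(4)\ltimes Y_0$ have the same orbits on a dense set of pairs $(a,b)$, and hence the same invariant polynomials.

(3) The algebra $\h$ is algebraic. So it is a semidirect sum of a completely reducible algebraic subalgebra $\mathfrak r$ and an ideal consisting of nilpotent elements. The algebra $\mathfrak r$ preserves a line complementary to $p^\perp$. Hence $\mathfrak r\subset\R\,p\wedge q\oplus so(Y)$ for a suitable $q$. It contains the hyperbolic parts of its elements, so it equals $\kk$ or $\kk\oplus\R\,p\wedge q$. The nilpotent ideal has the form $p\wedge Y'$.

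Suppose that $p\wedge q\in\h$ and $0\ne y\in Y'$. The elements $p\wedge q$, $p\wedge y$, $q\wedge y$ span a copy of $sl_2$. In a finite-dimensional $sl_2$-module, a vector annihilated by a Borel subalgebra is invariant. Thus $q\wedge y\in\h$, which is impossible since $\h$ preserves $\R p$.
\end{proof}

The decomposition in (3) is the one familiar from Lorentzian holonomy \cite{BI}.

\subsection{Dimensions of compact linear algebras.}

Let $\sigma(m)$ be the largest number such that $\cS_m$ contains $0,1,\dots,\sigma(m)$. The set $\cS_m$ contains all integers from $\tri k$ to $\tri k+\sigma(m-k)$, and $\tri{k+1}-\tri k=k+1$. Therefore
\begin{equation}\label{rec}
\sigma(j+1)\ge m-j-1\quad\Longrightarrow\quad\sigma(m)\ge\tri{m-j}+\sigma(j).
\end{equation}
Starting from $\sigma(0)=0$ and $\sigma(1)=1$, and using also $20=2\tri4$ for $m=8$, we get the following lower bounds.
$$\begin{array}{c|ccccccccccccc}
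m&2&3&4&5&6&7&8&9&10&11&12&13&14\\
\sigma(m)\ge&3&4&7&11&13&18&24&25&32&40&43&52&62\\ \hline
m&15&16&17&18&19&20&21&22&23&24&25&26\\
\sigma(m)\ge&73&85&89&102&116&118&133&149&166&184&203&208
\end{array}$$
We claim that
\begin{equation}\label{sigma}
\sigma(m)\ge \tfrac{m^2}4+\tfrac m2\ \text{ for all }m,\qquad \sigma(m)\ge\tfrac{m^2}4+m\ \text{ for }m\ge21.
\end{equation}
For $m\le26$ this follows from the table. For $m\ge27$ we use induction and take $j=\lfloor m/4\rfloor+1\ge7$. Then $\sigma(j+1)\ge(j+1)(j+3)/4\ge3j-2\ge m-j-1$. So \eqref{rec} gives $\sigma(m)\ge\frac{19}{64}m^2-\frac m4\ge\frac{m^2}4+m$.

\begin{lem}\label{irr}
Let $\kk\subset so(m)$, $m\ge1$, be irreducible. Then $m+\dim\kk\in\cS_m$, unless $\kk$ is $u(2)$, $su(3)$, $u(5)$ or $u(7)$ in the standard representation. In these cases $m+\dim\kk$ is $8$, $14$, $35$ or $63$.
\end{lem}

\begin{proof}
We use the following consequence of the classification of irreducible subalgebras \cite{Dy}. If $\kk$ is not $so(m)$, $u(m/2)$, $su(m/2)$, $g_2\subset so(7)$ or $spin(7)\subset so(8)$, then
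\begin{equation}\label{dyn}
\dim\kk\le \tfrac{m^2}8+\tfrac m4+3 .
\end{equation}
Indeed, an irreducible subalgebra of $u(r)$ not containing $su(r)$ has dimension at most $\tri r+1$. An absolutely irreducible nonsimple $\kk$ preserves a tensor product decomposition, and the largest such algebra is $sp(1)\oplus sp(m/4)$. The only proper absolutely irreducible simple algebras with $\dim\kk>m^2/8$ are $g_2$, $spin(7)$ and $spin(9)\subset so(16)$, and the last one satisfies \eqref{dyn}.

For $m\ge7$, the inequality \eqref{dyn} implies $m+\dim\kk\le\sigma(m)$, by the table and \eqref{sigma}. For $m\le6$ it concerns only $so(3)\subset so(5)$ and $so(3)\oplus u(1)\subset so(6)$, which give $8\le\sigma(5)$ and $10\le\sigma(6)$. The algebras $so(m)$, $g_2$ and $spin(7)$ give $\tri m$, $\tri6$ and $\tri7+1$.

For $u(r)$ and $su(r)$ we have $m=2r$, and the numbers are $r^2+2r$ and $r^2+2r-1$. They are at most $\sigma(2r)$ for $r=4,8,9$ and $r\ge11$. The remaining nonexceptional values are
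$$7\le\sigma(4),\quad 15=\tri5,\quad 34=\tri7+\tri3,\quad 47,48\in\tri9+\cS_3,\quad 62\le\sigma(14),$$
and $119=\tri{13}+\tri7$, $120=\tri{15}$.
\end{proof}

\begin{lem}\label{compact}
Let $Y$ be Euclidean of dimension $m\ge1$, let $\kk\subset so(Y)$ be a subalgebra, and put $v=m+\dim\kk$. Below, $Y_0$ denotes a subspace of $Y$.
\begin{enumerate}
\item We have $v\in1+\cN'_{m-1}$.
\item Suppose that with every standard $su(3)\subset so(Y_0)$, $\dim Y_0=6$, the algebra $\kk$ contains $u(3)$. Then $v\in\cR_m$.
\item Suppose that with every standard $su(2)\subset so(Y_0)$, $\dim Y_0=4$, the algebra $\kk$ contains $so(Y_0)$. Then $v+m\in\cN'_m$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\kk$ first be any irreducible algebra. Then the conclusion of (1) holds, that of (2) holds unless $\kk=su(3)$, and that of (3) holds unless $\kk=u(2)$. This follows from Lemma~\ref{irr}, from \eqref{SN}, and from the identities
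$$8=1+[2]+[1],\quad 14=1+[3]+[1]+[1],\quad 35=1+[6]+[2]+[1],\quad 63=\tri{10}+8,$$
$$14+6=[5],\qquad 35+10=[8]+1,\qquad 63+14=[11].$$

In general we use induction on $m$. If $Y_1$ is an invariant subspace, then $\dim\kk$ is the sum of the dimensions of the restriction $\kk|_{Y_1}$ and of the kernel of this restriction. The kernel lies in $so(Y_1^\perp)$ and inherits the hypotheses. So it suffices to find one invariant $Y_1\ne0$ such that the conclusion holds for $\kk|_{Y_1}$.

An irreducible $Y_1$ will do, except when all irreducible restrictions are $su(3)$ in (2), or all are $u(2)$ in (3). In that case fix an irreducible $Y_1$, and let $\mathfrak s$ be the simple ideal of $\kk$ that restricts to $su(3)$, respectively $su(2)$. By the hypothesis, $\mathfrak s$ cannot act trivially on $Y_1^\perp$. So it acts nontrivially on an irreducible $Y_2\subset Y_1^\perp$. The restriction of $\kk$ to $Y_1\oplus Y_2$ has dimension $8$, respectively at most $5$. Since $12+8\le\sigma(12)$ and $8+5\le\sigma(8)$, we can take the subspace $Y_1\oplus Y_2$.
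\end{proof}

\subsection{Algebras containing null rotations.}

\begin{lem}\label{spatial}
Let $V$ be Lorentzian and $\h\subset so(V)$ be $2$-closed. Let $p\ne0$ be null, let $Y\perp p$ be positive definite of dimension $m\ge1$, and put $\kk=\h\cap so(Y)$. Suppose that the subspaces $Y'\subset W_Y\subset Y$ satisfy
$$\kk Y'\subset Y',\qquad \kk Y\subset W_Y,\qquad p\wedge\kk Y'\subset\h.$$
Then $w=\dim W_Y+\dim Y'+\dim\kk$ belongs to $\cN'_m$. Moreover, $w\in\cN'_{m-1}+\{0,1,2\}$ unless $Y=Y'=\kk Y$.
\end{lem}

\begin{proof}
Write $W_Y=Y'\oplus Y''$ orthogonally, and put $l=\dim Y'$. We have $\kk\subset so(Y')\oplus so(Y'')$. Let $\kk_0=\h\cap so(Y')$. Then
$$w=(2l+\dim\kk_0)+(\dim Y''+\dim\kk|_{Y''}).$$
If $\kk_0$ contains a standard $su(2)\subset so(Y_0)$, then $Y_0\subset\kk Y'$, so $\kk_0\supset so(Y_0)$ by Lemma~\ref{closed}(2). Hence the first bracket lies in $\cN'_l$ by Lemma~\ref{compact}(3). The second is zero or lies in $1+\cN'_{\dim Y''-1}$ by Lemma~\ref{compact}(1). This proves the first claim, and the second one if $Y'\ne Y$.

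If $Y'=Y\ne\kk Y$, then $\kk$ annihilates a nonzero vector of $Y$. Applying Lemma~\ref{compact}(3) to its orthogonal complement, we get $w\in2+\cN'_{m-1}$.
\end{proof}

\section{Proof of Theorem~\ref{th:iso}.}

Take a point $x$ at which the space $W=\{X(x):X\in\iso(g)\}$ has maximal dimension. Near $x$ these spaces form a subbundle of $TM$. The derivative of a section of this subbundle at a zero has image in the subbundle. Thus the isotropy algebra $\h\subset so(T_xM)$ maps $T_xM$ into $W$. It is $2$-closed by Lemma~\ref{cartan}, and $\dim\iso(g)=\dim W+\dim\h$. Theorem~\ref{th:iso} therefore follows from the next lemma.

\begin{lem}\label{count}
Let $\dim V=n\ge2$, let $\h\subset so(V)$ be $2$-closed, and let $W\supset\h V$ be a subspace. Then $v=\dim W+\dim\h$ belongs to $\cR_n$ if $V$ is Euclidean, and to $\cL_n\cup\{\tri n\}$ if $V$ is Lorentzian.
\end{lem}

\begin{proof}
If $V$ is Euclidean, then $\h\subset so(W)$, and we apply Lemmas~\ref{closed}(1) and~\ref{compact}(2). Let $V$ be Lorentzian. Then one of the following holds.
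\begin{enumerate}
\item[(a)] There is an invariant subspace $V_1$, containing a timelike vector, on which $\h$ induces $so(V_1)$.
\item[(b)] $\h=\kk\oplus p\wedge Y'$ as in Lemma~\ref{closed}(3), with $Y'\ne0$.
\end{enumerate}
If $\h$ preserves a null line, this follows from Lemma~\ref{closed}(3). Otherwise all invariant subspaces are nondegenerate, so there is an irreducible $V_1$ containing a timelike vector. Then (a) holds, because $so(1,m-1)$ has no proper irreducible subalgebras \cite{DO}.

In case (b), $W$ contains $p$, $Y'$ and $\kk Y$. For $W_Y=W\cap Y$ we have $\dim W-\dim W_Y\in\{1,2\}$. Hence $v\in\cN'_{n-2}+\{1,2\}$ by Lemma~\ref{spatial}.

In case (a), put $m=\dim V_1$, $Y=V_1^\perp$ and $W_Y=W\cap Y$. The kernel $\kk$ of the restriction to $V_1$ lies in $so(W_Y)$. By Lemma~\ref{compact}(1), the number $v'=\dim W_Y+\dim\kk$ is zero or lies in $1+\cN'_{n-m-1}$. If $m=1$, then $v\in v'+\{0,1\}\subset\cL_n$. If $m\ge2$, then $W\supset V_1$ and $v=1+[m-1]+v'$. This number is $\tri n$ if $m=n$, and lies in $\cL_n$ otherwise.
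\end{proof}

\section{Proof of Theorem~\ref{th:proj}.}

\subsection{Plan of the proof and results on the degree of mobility.}

If $g$ has constant curvature, then $\dim\proj(g)=n^2+2n$. From now on we assume that the curvature is not constant. By analyticity we may replace $M$ by any small ball.

The \emph{degree of mobility} $D(g)$ is the dimension of the space of symmetric tensors $L$ satisfying
\begin{equation}\label{basic}
\nabla_kL_{ij}=\lambda_ig_{jk}+\lambda_jg_{ik}
\end{equation}
for some $1$-form $\lambda$. A field $X$ is projective if and only if $L^X=\Lie_Xg-\frac1{n+1}\operatorname{tr}(\Lie_Xg)\,g$ solves \eqref{basic}. It is affine if and only if $L^X$ is parallel. We use the following facts, numbered as in the arXiv version of \cite{FM}.

\begin{enumerate}
\item[(F1)] $\dim\proj(g)\le\dim\hom(g)+D(g)-1$ \cite[Lemma 17]{FM}.
\item[(F2)] If $D(g)\ge3$, there is a unique constant $B$ such that every solution satisfies $\nabla\lambda=\mu g+BL$ and $d\mu=2B\lambda$ for some function $\mu$ (\cite{KM}, \cite[Theorem 7]{FM}).
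\item[(F3)] If $B\ne0$, the solutions correspond to the parallel symmetric $(0,2)$-tensors of the cone metric $-B^{-1}dr^2+r^2g$ (\cite{MM}, \cite[Theorem 8]{FM}). In this case $\dim\proj(g)=\dim\iso(g)+D(g)-1$ \cite[\S8.3]{FM}.
\item[(F4)] If $B=0$ and some solution has $\mu\ne0$, then locally $g$ has the same unparametrized geodesics as a metric of the same signature with $B\ne0$ \cite[Lemma 11 and \S8.4]{FM}.
\item[(F5)] Suppose that $B=0$, that all solutions have $\mu=0$, and that $L$ is a solution with $\lambda\ne0$. Then $g$ is Lorentzian, and $\lambda$ is parallel, null and orthogonal to all parallel vector fields. The parallel solutions have codimension one. At almost every point $\lambda$ is an eigenvector of $L$, with an eigenvalue of algebraic multiplicity two \cite[Lemmas 14, 15 and \S6.2]{FM}.
\end{enumerate}

We treat two situations simultaneously. In the \emph{affine case}, $(N,\tg)=(M,g)$ and we put $\xi=0$. In the \emph{cone case}, $(N,\tg)$ is the cone from (F3) and $\xi=r\partial_r$, so that $\nabla\xi=\Id$. In both cases $N$ is not flat. Let $P$ be the space of parallel vector fields of $N$, and put $k=\dim P$. Let
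$$TN=T_0\oplus T_1\oplus\dots\oplus T_\ell$$
be a de Rham--Wu decomposition, with $T_0$ flat and the other summands indecomposable and nonflat. Denote by $\tg_i$ and $R_i$ the metric and the covariant curvature tensor of the $i$th factor. The last fact is the following.

\begin{enumerate}
\item[(F6)] Every parallel symmetric $(0,2)$-tensor on $N$ has the form $\pi+\sum_{i\ge1}c_i\tg_i$, with $\pi\in S^2P$ and constants $c_i$ \cite[Theorem 5 and the comments after it]{FM}.
\end{enumerate}

An affine field with values in the span of $P$ is a sum of fields $\Phi\tau$, where $\tau\in P$ and $d\Phi$ is parallel. These fields form a space $\mathfrak a_0$ of dimension $k^2+k$. We put
$$\q=\aff(\tg)/(\mathfrak a_0+\R\xi).$$
In the affine case,
\begin{equation}\label{affdim}
\dim\aff(g)=k^2+k+\dim\q .
\end{equation}

In the cone case $R(\cdot,\cdot)\xi=0$, so $[\xi,X]=\nabla_\xi X-X$ is parallel for every affine $X$. Since $[\xi,\tau]=-\tau$ for $\tau\in P$, the algebra $\aff(\tg)$ is the direct sum of $P$ and the centralizer of $\xi$. The map $X\mapsto\Lie_X\tg$ sends the centralizer onto the space of parallel symmetric tensors, since $S\xi\mapsto2S$. Its kernel is $\iso(g)$. So the centralizer has dimension $\dim\iso(g)+D(g)$, and (F3) gives
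\begin{equation}\label{conedim}
\dim\proj(g)=k^2+\dim\q .
\end{equation}

Our main task is thus to find the possible values of $\dim\q$. The cases $k=0$ and $D(g)\le2$ will be covered by a rough estimate.

\subsection{The isotropy algebra of $\q$.}\label{sec:q}

Fix a generic point $x\in N$, and regard $P$ and $\xi$ as lying in $T=T_xN$. The space $V=\xi^\perp$ has the same signature as $g$. Put
$$Z=P\cap P^\perp,\qquad E=T/(P+\R\xi),\qquad F=(P+\R\xi)^\perp\subset V .$$
Then $F$ is the dual space of $E$. In the cone case, the equation $\nabla\xi=\Id$ allows us to assume the following at $x$: the vector $\xi$ is not in $P$; it is not orthogonal to $P$ or to $Z$ unless the space in question is zero; and if $Z=0$, its component in $P^\perp$ is not null. Consequently, in both cases,
$$\dim F=j:=n-k,$$
and if $F$ is degenerate, then its radical is spanned by a null vector $\nu\in Z$, and $P^\perp=F+Z$.

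All tensors $\nabla^mR$ vanish when one of their arguments lies in $P$, and $R$ also vanishes on $\xi$. So $0\ne R_i\in\bigotimes^4(F\cap T_i)$, and in particular $j\ge2$. In the cone case, along $\exp(ta)$ the field $\xi$ equals $\xi(x)+ta$ in a parallel frame. Hence in both cases
\begin{equation}\label{fm}
f_m(a,b)\ \text{ depends only on }\ a\bmod P\ \text{ and }\ b\bmod (P+\R\xi+\R a).
\end{equation}

Let $W\subset E$ be the image and $\q_x$ the kernel of the evaluation map $\q\to E$. Every element of $\q_x$ is represented by an affine field $X$ with $X(x)=0$. The operator $A=\nabla X(x)$ preserves $P$, and $A\xi\in P$. So $A$ acts on $E$. As in the proof of Theorem~\ref{th:iso}, $AE\subset W$. By (F6), $\Lie_X\tg=\pi+\sum c_i\tg_i$. Since $X$ preserves the curvature as a $(1,3)$-tensor, the covariant curvature tensor satisfies
\begin{equation}\label{LR}
\Lie_XR=\sum c_iR_i .
\end{equation}
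We write $A\cdot$ for the action of $A$ on covariant tensors as a derivation; it equals $\Lie_X$ at $x$.

Let $\h\subset so(V)$ be the annihilator of all $f_m$ in $so(V)$. It is $2$-closed. Let $\h'$ be its image in $gl(E)$, and let $\delta$ be the rank of the linear map $\q_x\to\R^\ell$, $X\mapsto(c_1,\dots,c_\ell)$.

\begin{lem}\label{qx}
The algebra $\q_x$ acts faithfully on $E$, and
$$\dim\q=\dim W+\dim\h'+\delta .$$
For every $X$ as above, $c_i|R_i|^2=0$ for all $i$. We have $\delta\le1$, and $\delta=0$ if $g$ is Riemannian.
\end{lem}

\begin{proof}
Suppose that $A$ acts trivially on $E$. Then $A=\xi\otimes\beta$ modulo operators with image in $P$. Hence $A\cdot R=0$, and all $c_i$ vanish by \eqref{LR}. It follows that $A\cdot\nabla R=0$. In the cone case, differentiating $R(\xi,\cdot,\cdot,\cdot)=0$ and using the Bianchi identity gives
\begin{equation}\label{nablaR}
(\nabla_eR)(\xi,\cdot,\cdot,\cdot)=-R(e,\cdot,\cdot,\cdot),\qquad \nabla_\xi R=-2R .
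\end{equation}
So $A\cdot\nabla R=0$ means that $2\beta(e)R+(e\otimes\beta)\cdot R=0$ for all $e$. If $\beta(e)=1$, the projector $e\otimes\beta$ acts on covariant tensors with nonnegative eigenvalues, and we get $R=0$. Thus $\beta=0$. In both cases the image of $A$ lies in $P$, and $A+A^*=\pi$. Therefore $A\in P\otimes P$ and $X\in\mathfrak a_0$. This proves faithfulness.

Suppose next only that all $c_i$ vanish. Subtracting $\pi/2$, we make $A$ skew. Then $A\xi\in P\cap\xi^\perp$. If $A\xi\ne0$, choose $\tau\in P$ not orthogonal to $\xi$ and subtract a multiple of $A\xi\wedge\tau$ to obtain $A\xi=0$. These modifications change $X$ by elements of $\mathfrak a_0$, and now $A\in\h$. Conversely, every element of $\h$ comes from a Killing field by Lemma~\ref{cartan}. This proves the dimension formula.

Finally, let $X$ be arbitrary and let $A_0$ be the skew part of $A$. The symmetric part of $A$ sends $R$ to $2\sum c_iR_i$, so \eqref{LR} gives $A_0\cdot R=-\sum c_iR_i$. Take the scalar product with $R_i$. The tensor $A_0\cdot R_i$ is orthogonal to $R_i$ because $A_0$ is skew. For $i'\ne i$, each term of $A_0\cdot R_{i'}$ has at least three factors in $T_{i'}$, so it is orthogonal to $R_i$ too. Thus $c_i|R_i|^2=0$.

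In particular, $c_i=0$ whenever $F\cap T_i$ is positive definite. The subspaces $F\cap T_i$ of $V$ are independent and mutually orthogonal. So all of them are positive definite if $V$ is Euclidean, and all but at most one if $V$ is Lorentzian.
\end{proof}

\subsection{The dimension of $\q$.}

\begin{lem}\label{dimq}
If $g$ is Riemannian, then $\dim\q\in\cR_j$. If $g$ is Lorentzian, then $\dim\q\in\cG_j$. If $F$ is degenerate and $\delta=0$, then also $\dim\q+1\in\cG_j$.
\end{lem}

\begin{proof}
\emph{Nondegenerate $F$.} Identify $E$ with $F$. An element of $\h$ preserves $F$ and maps $F^\perp=P+\R\xi$ into $P$. By \eqref{fm}, its component in $so(F^\perp)$ annihilates all $f_m$. So $\h'=\h\cap so(F)$, and this algebra is $2$-closed. In the Riemannian case the claim follows from Lemma~\ref{count}. In the Lorentzian case, Lemmas~\ref{count} and~\ref{compact}(1) show that $\dim W+\dim\h'$ is zero or lies in $1+\cN'_{j-1}$. Adding $\delta\le1$, we stay in $\cG_j$.

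\emph{Degenerate $F$.} The algebra $\h$ preserves $\R\nu$, and we apply Lemma~\ref{closed}(3) with $p=\nu$. Suppose that $\nu\wedge q\in\h$. The tensors $\nabla^mR$ lie in tensor powers of $\nu^\perp$ and are invariant under $\nu\wedge q$. So they lie in tensor powers of $\{\nu,q\}^\perp$. Then the holonomy algebra annihilates $q$, and $q\in P$. This contradicts $\nu\perp P$. Therefore
$$\h=\tilde\kk\oplus\nu\wedge\tilde Y',$$
where $\tilde\kk$ annihilates $\nu$ and $q$.

Put $Y=F\cap q^\perp$. Then $F=\R\nu\oplus Y$, $Y^\perp=\R q+P+\R\xi$ and $E\cong\R q\oplus Y$. An element of $\tilde\kk$ preserves $Y$ and maps $Y^\perp$ into $P$. As above, it follows that $\tilde\kk|_Y=\h\cap so(Y)=:\kk$. Let $Y'$ be the orthogonal projection of $\tilde Y'$ to $Y$. Then
$$\dim\h'=\dim\kk+\dim Y',\qquad \nu\wedge\kk Y'=[\kk,\nu\wedge\tilde Y']\subset\h .$$
The space $W_Y=W\cap Y$ contains $Y'$ and $\kk Y$. Lemma~\ref{spatial} applies, and
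$$\dim\q=w+\epsilon+\delta,\qquad w\in\cN'_{j-1},\quad \epsilon=\dim W-\dim W_Y\in\{0,1\}.$$
This proves the last claim of the lemma. It also proves $\dim\q\in\cG_j$ if $\epsilon+\delta\ge1$. If $\epsilon=\delta=0$, then $w\in\cN'_{j-2}+\{0,1,2\}\subset\cG_j$, unless $Y=Y'=\kk Y$. So it remains to show that $\nu\wedge Y\subset\h$ implies $\delta=1$.

Write $a=a_0+a_Y$ and $b=b_0+b_Y$ according to $T=Y^\perp\oplus Y$, and let $a\not\perp\nu$. An element of $\exp(\nu\wedge Y)$ removes $a_Y$ and changes $a_0,b_0$ only by multiples of $\nu$. Since $Y^\perp=\R a_0+P+\R\xi$, property \eqref{fm} gives
$$f_m(a,b)=f_m\Big(a_0,\ b_Y-\frac{\tg(b,\nu)}{\tg(a,\nu)}\,a_Y\Big).$$
We have $P^\perp=Y\oplus Z$. Choose a totally null subspace $\bar Z\subset Y^\perp$ dual to $Z$, so that $Y^\perp=\bar Z\oplus P$. Consider the linear map that multiplies $\bar Z$ by $1$, $Z$ by $s^2$, and $(Z\oplus\bar Z)^\perp$ by $s$. It multiplies $\tg$ by $s^2$, preserves $P$, acts trivially on $Y^\perp/P$, and multiplies $Y$ by $s$. Since $f_m$ is quadratic in its second argument, the map multiplies every $f_m$ by $s^2$. By Lemma~\ref{cartan}, these maps come from a homothety field vanishing at $x$. Hence $\delta=1$.
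\end{proof}

The situation of (F5) needs one more observation.

\begin{lem}\label{special}
In the situation of {\rm(F5)}, no curvature operator at a generic point has the form $\lambda\wedge e\ne0$ with $e\perp\lambda$. Moreover, $\delta=0$ for $N=M$.
\end{lem}

\begin{proof}
Since $\lambda$ is parallel, $\nabla^2L=0$. So $L$ commutes with all curvature operators. Suppose that $C=\lambda\wedge e$ is one of them. The generalized eigenspace of $L$ containing $\lambda$ is nondegenerate, so it contains a vector $q\not\perp\lambda$. It then contains the three independent vectors $q,Cq,C^2q$. This contradicts (F5).

The space $F=P^\perp$ is semidefinite with radical $\R\lambda$. If $\delta=1$, then $|R_i|^2=0$ for some $i$, so the image of $R_i$ in $\bigotimes^4(F/\R\lambda)$ is zero. Thus $R_i(a,b)\in\lambda\wedge F$ for $a,b\in\lambda^\perp$. If all these operators vanish, the pair symmetry of $R_i$ gives $R_i(a,b)\in\lambda\wedge F$ for all $a,b$. In either case we obtain a curvature operator of the excluded form.
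\end{proof}

\subsection{There are no gaps among small values.}

\begin{lem}\label{small}
Let $n\ge4$ and $2\le s\le\tri{n-1}+3$. Then $s=k^2+k+d$ with $k\ge1$, or $s=k^2+d$ with $k\ge2$, where $k\le n-2$ and $d\in\cS_{n-k}$.
\end{lem}

\begin{proof}
For $n=4$ use the sets $2+\cS_3$ and $6+\cS_2$. For $n\ge5$ put $k=\lfloor\sqrt s\rfloor\le n-2$ and $j=n-k$. Let $d$ be the least nonnegative one of the numbers $s-k^2$ and $s-k^2-k$. Then $d\le k$. Suppose that $d>\sigma(j)$. Then
$$k>\sigma(j),\qquad k^2+\sigma(j)<s\le\tri{k+j-1}+3 .$$
For $j\ge8$ this is impossible, since $k>5j/2$ by \eqref{sigma}. The difference $k^2-\tri{k+j-1}$ increases with $k$ for $k\ge j$. So for $2\le j\le7$ the table for $\sigma$ leaves only $j=3$, $k=5$ and $s\in\{30,31\}$. But then $d\le1$.
\end{proof}

Note that $\cS_j\subset\cR_j\cap\cG_j$. Hence the lists of Theorem~\ref{th:proj} contain all integers from $0$ to $\tri{n-1}+3$, with the single exception of $6$ for Riemannian metrics with $n=3$. (For $n=3$ and for $s\le1$ this is immediate.) We call these integers \emph{small}.

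\subsection{Collecting all facts: proof of Theorem~\ref{th:proj}.}

Apart from $\tri n$, the numbers in Theorem~\ref{th:iso} are at most $\tri{n-1}+1$, except for $8$ in the Riemannian list with $n=4$. The value $\tri n$ requires full isotropy, and thus constant curvature.

Suppose that $D(g)\le2$. By (F1), $\dim\proj(g)\le\dim\hom(g)+1\le\dim\iso(g)+2$. If $g$ is Riemannian and $\dim\iso(g)>\tri{n-1}$, then $\iso(g)$ has an open orbit. In that case $|R|^2$ is a nonzero constant and $\hom(g)=\iso(g)$. So $\dim\proj(g)$ is always small.

Suppose that $D(g)\ge3$. By (F4) we may assume that $\proj(g)=\aff(g)$, or that $B\ne0$, or that we are in the situation of (F5). In the first two cases $\dim\proj(g)$ is given by \eqref{affdim} or \eqref{conedim}. If $k\ge1$, the theorem follows from Lemma~\ref{dimq}. If $k=0$, then $F=V$ and $\h'=\h$ is the isotropy algebra of $\iso(g)$. By Lemmas~\ref{count} and~\ref{qx}, $\dim\proj(g)$ is then small.

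In the situation of (F5) we have $k\ge1$ and $\dim\proj(g)-\dim\aff(g)\le1$. The space $F$ is degenerate, and $\delta=0$ by Lemma~\ref{special}. The claim follows from \eqref{affdim} and Lemma~\ref{dimq}. Theorem~\ref{th:proj} is proved.

\section{Proof of the realization Theorem~\ref{th:real}.}

The values $\tri n$ and $n^2+2n$ are realized by flat metrics. We call a vector field with covariant derivative $\Id$ a \emph{cone field}.

\subsection{Riemannian building blocks.}

\begin{lem}\label{warp}
Let $h$ be any metric of dimension $m\ge1$, and let $\tilde h=\pm dt^2+e^{2t^2}h$, $t\in\R$. Then $\tilde h$ has no nonzero parallel fields and no cone fields, and $\aff(\tilde h)=\iso(\tilde h)=\iso(h)$. If $m\ge2$, then also $\proj(\tilde h)=\iso(h)$.
\end{lem}

\begin{proof}
Changing the signs of $h$ and $\tilde h$, we may take the sign $+$. Put $\varphi=e^{t^2}$ and $L=\varphi^2dt^2$. Let $X=f\partial_t+X'$, with $X'$ tangent to the fibres, satisfy
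\begin{equation}\label{warpeq}
\Lie_X\tilde h=\kappa(L+\varphi^2\tilde h)+2c\tilde h
\end{equation}
for constants $\kappa,c$. In components this reads
$$\partial_tf=\kappa\varphi^2+c,\qquad \varphi^2\partial_tX'=-\operatorname{grad}_hf,\qquad \Lie_{X'}h=(\kappa\varphi^2+2c-4tf)h.$$
So $f=\kappa\Psi+ct+f_0$, where $\Psi(t)=\int_0^t\varphi^2$ and $f_0$ does not depend on $t$. Differentiating the third equation in $t$ gives
$$\Hess_hf_0=2\varphi^2(\kappa\Psi+2ct+f_0)h.$$
The left side does not depend on $t$. Hence $\kappa=c=f_0=0$ and $X\in\iso(h)$.

The curvature operators $R(\partial_t,e)$ are nonzero multiples of $\partial_t\wedge e$. So the holonomy algebra is the full orthogonal algebra, there are no parallel fields, and affine fields are homotheties. The first claim follows by taking $\kappa=0$.

The tensor $L$ solves \eqref{basic} with $\nabla\lambda=\varphi'^2\tilde h+(\varphi''/\varphi)L$, and $\varphi''/\varphi$ is not constant. For $m\ge2$, (F2) therefore gives $D(\tilde h)=2$. So for a projective field $X$ the tensor $L^X$ is a linear combination of $L$ and $\tilde h$, which is \eqref{warpeq}.
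\end{proof}

\begin{lem}\label{blocks}
Let $j\ge2$ and $d\in\cR_j$.
\begin{enumerate}
\item There is a $j$-dimensional Riemannian metric $h$, without nonzero parallel fields and without cone fields, such that $\aff(h)=\hom(h)$ has dimension $d$.
\item If $j\ge3$, there is a $j$-dimensional Riemannian metric $h$ with $\dim\iso(h)=d$.
\end{enumerate}
\end{lem}

\begin{proof}
For $d=0$, take a surface with Gaussian curvature $K\ne0$ such that $K^{-3}|dK|^2$ and $K^{-2}\Delta K$ are functionally independent. Homotheties preserve both functions, so $\hom=0$. Then apply Lemma~\ref{warp} $j-2$ times.

Let $0<d=\sum\tri{k_i}+8\alpha+35\beta$, with $m=\sum k_i+4\alpha+10\beta\le j$. Since $8+1=\tri3+\tri2$ and $35+1=\tri8$, we may assume that all $k_i\ge2$ or that $\alpha=\beta=0$. If all $k_i\ge2$, take the product of the spheres $S^{k_i}$, of $\alpha$ copies of $\mathbb CP^2$ and of $\beta$ copies of $\mathbb CP^5$. It has $\aff=\iso$ of dimension $d$. Apply Lemma~\ref{warp} $j-m$ times.

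There remains the case where $\alpha=\beta=0$ and some $k_i$ equals $1$. For any sizes $n_i\ge1$ consider the metrics
\begin{equation}\label{kasner}
dt^2+\sum e^{2p_i\psi(t)}|dx_i|^2,\qquad x_i\in\R^{n_i},\quad t>0,\quad \psi\in\{t,\ \log t,\ t^2\},
\end{equation}
with generic constants $p_i>1$. The Euclidean motions of the blocks give $d_0=\sum\tri{n_i}$ Killing fields. There is one more Killing field for $\psi=t$, and one more homothety for $\psi=\log t$.

The curvature operator is diagonal, with nonzero entries $-p_i\psi''-p_i^2\psi'^2$ and $-p_ip_{i'}\psi'^2$. Hence $\aff=\hom$, and there are no parallel or cone fields. Put $s_1=\sum n_ip_i$ and $s_2=\sum n_ip_i^2$. The Ricci eigenvalues are
$$-(s_1\psi''+s_2\psi'^2)\ \text{ on }\partial_t,\qquad -p_i(\psi''+s_1\psi'^2)\ \text{ on the $i$th block}.$$
Assume that $\sum n_i\ge2$, and that there are at least two blocks if $\psi=t$. Then these eigenvalues are distinct at a generic point. A homothety vanishing there is Killing, since $|R|^2\ne0$. So the isotropy algebra lies in $\bigoplus so(n_i)$, and $\dim\hom\le d_0+1$. For $\psi=t^2$, the ratio of the first eigenvalue to any other is a nonconstant function of $t$, so $\dim\hom=d_0$. If $\sum n_i=1$, the same values hold for $\psi=\log t$, because the curvature is not constant, and for $\psi=t^2$ by Lemma~\ref{warp}.

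If $m<j$, take \eqref{kasner} with $n_i=k_i$ and $\psi=t^2$, and apply Lemma~\ref{warp} $j-m-1$ times. If $m=j$, let the $n_i$ be the $k_i$ with one entry $1$ removed. For (1) take $\psi=\log t$. For (2) take $\psi=t$ if at least two blocks remain, and $S^{j-1}\times\R$ otherwise.
\end{proof}

Part (2) realizes the Riemannian list of Theorem~\ref{th:iso}. Applying Lemma~\ref{warp} repeatedly to the surface above and to the line, we realize the values $0$ and $1$ for both algebras and both signatures.

\subsection{Two constructions.}\label{sec:constr}

\emph{Construction A.} Let $g$ be a nonflat metric with exactly $k\ge1$ independent parallel fields and without cone fields. Assume that either $Z=0$, or $g$ has at almost every point a curvature operator $\nu\wedge e\ne0$ with $\nu\in Z$ and $e\perp\nu$. Then
$$\dim\proj(g)=k^2+k+\dim\q.$$
Indeed, $g$ and $\tau^2$, $0\ne\tau\in P$, solve \eqref{basic}. So a nonaffine projective field would give $D(g)\ge3$. Applying (F2) to $\tau^2$ we get $B=0$. All $\mu$ vanish, since otherwise $\lambda/\mu$ is a cone field. So we are in the situation of (F5), which is excluded by our assumption and Lemma~\ref{special}. Thus $\proj(g)=\aff(g)$, and \eqref{affdim} applies.

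\emph{Construction B.} Let $h$ be a nonflat metric of dimension $n-1$ with exactly $k-1\ge1$ independent parallel fields and without cone fields. Let $g=\pm dt^2+e^{2t}h$ be Riemannian or Lorentzian. With $\rho=re^t$ and $\eta=\mp re^{-t}/2$, the cone $\mp dr^2+r^2g$ takes the well-known form (cf.\ \cite{ACGL})
$$\tg=2\,d\rho\,d\eta+\rho^2h .$$
Its $(1,3)$ curvature tensor is that of $h$. Its parallel $1$-forms are $d(\rho\Phi+c\eta)$, where $c$ is a constant and $\Hess_h\Phi=-ch$. Here $c=0$, since $h$ has no cone fields. So the cone has exactly $k$ independent parallel fields. Their symmetric products and $\tg$ show that $D(g)\ge4$ and $B=\pm1$. By \eqref{conedim},
$$\dim\proj(g)=k^2+\dim\q .$$

In both constructions $\q$ acts on the leaf space $Q$ of the distribution $P+\R\xi$. The action is effective by Lemma~\ref{qx}. In Construction B, $Q$ is the leaf space of the parallel fields of $h$. Every homothety field of $h$ becomes a Killing field of $g$ after adding a multiple of $\partial_t$, and so gives an element of $\q$.

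Now let $j=n-k\ge2$ and $d\in\cR_j$, and let $h_1$ be the metric from Lemma~\ref{blocks}(1). For the product of $h_1$ with a flat $\R^k$ of either signature we have $\q=\aff(h_1)$. So Construction A gives the value $k^2+k+d$.

For $k\ge2$, apply Construction B with either sign to the product of $h_1$ and Euclidean $\R^{k-1}$. Then $\q\supset\hom(h_1)$. Conversely, an affine field of the cone preserves the line $\R\,d\rho$ of parallel $1$-forms that annihilate $P$. So every element of $\q$ has a representative that commutes with $\xi$ and preserves $\rho$. It is tangent to the totally geodesic hypersurface $\rho=1$, and induces an affine field of $(Q,h_1)$. Hence $\dim\q=d$, and we get the value $k^2+d$.

The values $k^2+d$ with $k=1$ in Theorem~\ref{th:proj} are small. By Lemma~\ref{small}, or directly if $n=3$, they are among the values already realized in both signatures. This completes the Riemannian case.

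\subsection{Lorentzian examples.}

Let $l=\sum l_i$ and $r\ge0$ satisfy $l+r\ge1$, and let $m=0$, or $m\ge2$ and $r=0$. Consider the metric
\begin{equation}\label{pp}
h=2\,du\,dv+H\,du^2+|dy|^2+|dz|^2+|dw|^2+h_{S^m},\qquad
H=\phi(u)\Big(-\sum_i i\,|y_i|^2+\sum_{\alpha=1}^rU(z_\alpha)\Big).
\end{equation}
Here $y_i\in\R^{l_i}$, $z\in\R^r$, $U''(z)=e^{z^2}$, and $\phi=1$ or $\phi=e^u$. The round sphere $S^m$ is absent if $m=0$. Put $\theta=1$ if $\phi=1$, and $\theta=0$ otherwise.

The Hessian of $H$ in $(y,z)$ is diagonal, with the nonzero entries $-2i\phi$ and $\phi e^{z_\alpha^2}$. So the parallel fields of $h$ are spanned by $\partial_v$ and the fields $\partial_w$. There are curvature operators $\partial_v\wedge e\ne0$. A cone field $\zeta$ would lie in the kernel of the curvature, so $du(\zeta)=0$; but the differential of the function $du(\zeta)$ would be $du$. So there are no cone fields.

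Choosing the number of coordinates $w$ suitably, we can apply Construction A to $g=h$ for any $k\ge1$, and Construction B to $g=dt^2+e^{2t}h$ for any $k\ge2$. In both cases $Q=\{(u,y,z)\}\times S^m$, and $j=1+l+r+m$.

\begin{lem}\label{ppq}
We have $\dim\q=\sum[l_i]+\tri m+\theta+\delta$. Here $\delta=0$ if $r>0$, and also in Construction B if $m>0$. In all other cases $\delta=1$.
\end{lem}

\begin{proof}
\emph{Lower bound.} As for plane waves (see, e.g., \cite{BO}), each block $y_i$ gives $[l_i]$ Killing fields: the rotations, and the fields $f(u)\cdot\partial_{y_i}-(f'(u)\cdot y_i)\partial_v$ with $f''=-i\phi f$. The sphere gives $\tri m$ more, and $\partial_u$ is Killing if $\theta=1$. If $r=0$, the field $2v\partial_v+y\cdot\partial_y+w\cdot\partial_w$ is affine, and it is a homothety if $m=0$. The projections of all these fields to $Q$ are linearly independent.

\emph{Upper bound.} Let $X\in\q$, viewed as a field on $Q$. Affine fields preserve the space of parallel $1$-forms annihilating $P$. This space is spanned by $du$ in Construction A, and by $d\rho$ and $d(\rho u)$ in Construction B. Hence $X(u)=\chi(u)$ is a polynomial of degree at most two.

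The field $X$ also preserves the $(1,3)$-tensor induced on $Q$ by the curvature. The directions $\partial_y,\partial_z$ span the space of those $b\in\ker du$ for which $R(b,\ker du)=0$. On this space
$$R(b,a)a=-\tfrac12du(a)^2(\Hess H)b.$$
So $X$ preserves the eigenvalues of $du^2\otimes\Hess H$. The eigenvalue belonging to a block $y_i$ gives $\chi\phi'/\phi+2\chi'=0$. The one belonging to $z_\alpha$ gives
$$\chi\phi'/\phi+2\chi'+2z_\alpha X(z_\alpha)=0.$$
Setting $z_\alpha=0$, we see that $\chi\phi'/\phi+2\chi'=0$ in all cases, and that $X(z_\alpha)=0$. Thus $\chi$ is constant if $\theta=1$, and zero if $\theta=0$. It follows that $\dim W\le l+m+\theta$.

An element of $\h'$ fixes $du$ and all $dz_\alpha$, is skew on $\ker du$, and preserves $R$. So its restriction to $\ker du$ lies in $\bigoplus so(l_i)\oplus so(m)$. The image of $\partial_u$ has no component along the sphere, because $R(\partial_u,b)=0$ for $b$ tangent to the sphere. Hence $\dim\h'\le\sum\tri{l_i}+\tri m-m$. Lemma~\ref{qx} now gives $\dim\q\le\sum[l_i]+\tri m+\theta+\delta$ with $\delta\le1$. It remains to show that $\delta=0$ in the two stated cases.

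Let $m=0$. Then $|R|^2=0$. Since $F$ is semidefinite, every $|R_i|^2$ vanishes. So no $F\cap T_i$ with $i\ge1$ is positive definite, and $\ell=1$. If $r>0$, an affine field with $c_1\ne0$ that vanishes at $x$ would rescale the nonzero length of $dz_1\in F$. But it fixes $dz_1$. So $\delta=0$.

Let $m>0$ in Construction B, and let $a,b,e$ be tangent to $\{\rho,\eta=\mathrm{const}\}$ with $du(e)=0$. Since $r=0$, the curvature of $h$ is parallel in the direction $e$. By \eqref{nablaR}, $(\nabla_eR)(a,b)$ is therefore a nonzero multiple of $\partial_\eta\wedge R(a,b)e$. A nonzero decomposable bivector in $\bigoplus\Lambda^2T_i$ lies in a single summand. Taking $a,b,e$ tangent to the sphere, we see that $\partial_\eta$ and the directions of the sphere lie in one factor $T_i$. For this factor $|R_i|^2\ne0$, so $c_i=0$.

Next take $a=e=\partial_u$ and $b=\partial_y$. The operator $(\nabla_eR)(a,b)$ then differs from a nonzero multiple of $\partial_\eta\wedge R(a,b)e$ by a multiple of $R(a,b)$. Hence the directions $\partial_y$ lie in the same factor $T_i$. The curvature operators are spanned by decomposable ones involving $\partial_y$ or the directions of the sphere, so $\ell=1$. Thus $\delta=0$.
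\end{proof}

\emph{The list for $\dim\iso(g)$.} Take $g=h$ with $m=0$, no coordinates $w$, and $r=n-2-l$. By \eqref{affdim}, $\dim\aff(g)=2+\dim\q$. Since $\ell=1$, the map $X\mapsto\Lie_Xg$ on $\aff(g)$ takes values in the span of $du^2$ and $g$. Its image contains $du^2$, by taking $X=u\partial_v$. It contains $g$ exactly when $r=0$, because affine fields fix all $z_\alpha$. So the image has dimension $1+\delta$, and
$$\dim\iso(g)=\sum[l_i]+1+\theta .$$
These are all the nonzero elements of $\cL_n$.

\emph{The list for $\dim\proj(g)$.} It remains to obtain every $d\in\cG_j$ as $\dim\q$ in both constructions. Write $d=\sum[l_i]+\varepsilon$ and $r=j-1-l$, where either $\varepsilon\in\{1,2\}$ and $r\ge0$, or $\varepsilon=0$ and $r\ge1$. Lemma~\ref{ppq} with $m=0$ covers the cases $r=0$, $\varepsilon\in\{1,2\}$ and $r\ge1$, $\varepsilon\in\{0,1\}$. The case $r\ge2$, $\varepsilon=2$ reduces to $\varepsilon=0$ by adding a block of size one.

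Let $r=1$ and $\varepsilon=2$. If there is at most one block, then $d=\tri{j-1}+1\in\cR_j$, and this value was obtained in Section~\ref{sec:constr}. Otherwise replace the first block and the coordinate $z$ by the sphere of dimension $m=l_1+1$. This does not change $j$, and
$$d=\sum_{i\ge2}[l_i]+\tri m+1.$$
By Lemma~\ref{ppq}, we get this value with $\theta=0$ in Construction A and with $\theta=1$ in Construction B. Theorem~\ref{th:real} is proved.

\end{document}
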